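\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{A local--global principle for integral graphs}
\author{Claude}
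\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local obstructions to the integrality of a graph. Let $F$ be a graph with a distinguished set of boundary vertices, through which alone it may be joined to a larger graph. We prove that $F$ occurs in integral graphs, with arbitrarily many private neighbours at each boundary vertex, if and only if it passes one positivity test over the reals and one eigenvalue test modulo each prime. For a single boundary vertex this characterizes the limbs of infinitely many connected integral graphs in terms of two characteristic polynomials, and it gives an algorithm that decides whether a connected rooted graph is a limb of an integral graph. The proof constructs an integer matrix with integer spectrum from the local data and converts it into a graph by attaching integral graphs. We also show that an integral graph can agree with a regular tree up to any given distance from a vertex, and we derive a consequence for quantum periodicity.
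\end{abstract}

\maketitle

\section{Introduction}

Let $A(G)$ and $\phi(G)$ be the adjacency matrix and the characteristic polynomial of a finite simple graph $G$. The graph is \emph{integral} if every root of $\phi(G)$ is an integer. Harary and Schwenk~\cite{HS} asked which graphs have this property. Such graphs are rare~\cite{ABS,CW}, and much of what is known about their structure consists of configurations that they cannot have.

Watanabe and Schwenk~\cite{WS} showed that the arms of an integral starlike tree have length at most two. Braga, Moraes and Santos~\cite{BMS1} found that this has a purely local cause: a pendant path with three edges forces a non-integer eigenvalue, whatever the rest of the graph may be. The same authors then combined a real inequality with an arithmetic argument to prove that the triangle is the only non-bipartite integral unicyclic graph, and they obtained a congruence for the number of shortest odd cycles of an integral graph~\cite{BMS2}. On the constructive side, Csikv\'ari~\cite{Cs} and Ghorbani, Mohammadian and Tayfeh-Rezaie~\cite{GMT} built integral trees of arbitrarily large diameter. Their trees are assembled from branches that are already integral, so they do not show how the irrational eigenvalues of a given piece can be removed. This leaves a local form of the question of Harary and Schwenk: which pieces can an integral graph contain?

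We answer it by a local--global principle. A \emph{fragment} is a graph $F$ with a nonempty set $\partial F$ of \emph{boundary} vertices; the other vertices form its interior $F^\circ$. A graph $G$ \emph{contains} the fragment if $F$ is an induced subgraph of $G$ and no interior vertex has a neighbour outside $F$. A \emph{private neighbour} of $v\in\partial F$ is a vertex outside $F$ whose only neighbour in $F$ is $v$. An eigenvector of $G$ with eigenvalue $x$ restricts to an element of
\[
N_x=\bigl\{z\in\R^{V(F)}:(A(F)z)_u=xz_u\text{ for all }u\in F^\circ\bigr\}.
\]
Consider the following conditions, where $p$ is a prime.
\begin{enumerate}
\item[(L$_\infty$)] If a real quadratic form $z^TPz$ is nonnegative on $N_\theta$ for every $\theta\in\Z$, and is nonzero on infinitely many of these spaces, then $\tr P>0$.
\item[(L$_p$)] If an eigenvector of $A(F)$ over $\overline{\F}_p$ vanishes on $\partial F$, then its eigenvalue lies in $\F_p$.
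\end{enumerate}

\begin{theorem}\label{thm:main}
For a fragment $F$, the following are equivalent:
\begin{enumerate}
\item[(i)] for every $k$, there is an integral graph containing $F$ in which each boundary vertex has at least $k$ private neighbours;
\item[(ii)] $F$ satisfies \textup{(L$_\infty$)}, and \textup{(L$_p$)} for every prime $p$.
\end{enumerate}
Moreover, if some integral graph contains $F$, then every \textup{(L$_p$)} holds, and \textup{(L$_\infty$)} holds with $\tr P\ge0$ in place of $\tr P>0$.
\end{theorem}

Thus, outside the borderline case $\tr P=0$, these tests detect every fragment that integral graphs avoid. When the boundary is a single vertex, the borderline case can be settled too, and the tests become explicit. Following Schwenk~\cite{Sch}, call a connected graph $F$ with root $v$ a \emph{limb} of $G$ if $G$ contains $F$ with $\partial F=\{v\}$. Write $\phi(F)/\phi(F-v)=a/b$ with $a,b$ monic and coprime, and let $d=\deg b$. For a polynomial $f$ of degree at most $2d$, with coefficient $f_{2d}$ at $x^{2d}$, put
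\[
\cL(f)=f_{2d}-\sum_{b(\alpha)=0}\frac{f(\alpha)}{a(\alpha)\,b'(\alpha)} .
\]

\begin{theorem}[Limbs]\label{thm:limb}
A connected rooted graph $F$ is a limb of infinitely many connected integral graphs if and only if
\begin{enumerate}
\item[(a)] over $\Q$ and over every $\F_p$, the greatest common divisor of $\phi(F)$ and $\phi(F-v)$ is a product of linear factors, and
\item[(b)] $\cL\bigl(\prod_{i=1}^k(x-j_i)(x-j_i-1)\bigr)>0$ for all $0\le k\le d$ and all integers $j_1,\dots,j_k$.
\end{enumerate}
There is an algorithm that decides whether $F$ is a limb of infinitely many connected integral graphs and, if it is not, lists all those of which it is a limb.
\end{theorem}

The real test contains the pendant path theorem of~\cite{BMS1}. The tests modulo primes are independent of it, as a limb on seven vertices shows (Example~\ref{ex:limbs}).

The substance of both theorems is sufficiency. Its proof uses the trees of~\cite{Cs} and a theorem of Hsia, Kitaoka and Kneser~\cite{HKK} on quadratic forms. Obtaining symmetric integer matrices from lattices with a self-adjoint operator is an idea of Estes~\cite{Es}, and the polynomials in (b) are familiar from discrete moment problems~\cite{KS}. The graphs that we construct are very large and have many cycles; we make no claim about which limbs occur in integral trees or integral unicyclic graphs.

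\section{Attachments and a completion theorem}\label{sec:completion}

Rational functions are expanded in powers of $1/x$. The word \emph{coefficient} and all congruences refer to this expansion. Let $\cO$ be $\Z$, $\Z[1/n]$ or the ring $\Z_p$ of $p$-adic integers; it is $\Z$ unless we say otherwise. Let $\cR_\cO$ be the ring of fractions $f/g$, where $f\in\cO[x]$ and $g$ is monic with all its roots in $\cO$. Such a fraction is \emph{split} if $f$ is also monic with all its roots in $\cO$. A symmetric matrix of rational functions is \emph{admissible} if its coefficients lie in $\cO$ and, on the diagonal, those of the even powers of $x$ lie in $2\cO$. We write $u\odot v=uv^T+vu^T$.

The following standard facts will be used.
\begin{enumerate}
\item[(P1)] If $H$ is admissible and $P$ has coefficients in $\cO$, then $P^THP$ is admissible, since its diagonal entries are $\sum_iP_{ij}^2H_{ii}$ modulo $2$. Hence $H^{-1}$ is admissible whenever its coefficients lie in $\cO$.
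\item[(P2)] If a graph $K$ is joined to a graph $Y$ by edges with biadjacency matrix $N$, the characteristic polynomial of the result is $\phi(K)\det(x-A(Y)-\Sigma)$, where $\Sigma=N(x-A(K))^{-1}N^T$.
\item[(P3)] For real symmetric $M$, the Schur complement of $x-M$ onto a subspace has the form $x-M'-\sum_\theta E_\theta/(x-\theta)$, with $E_\theta$ positive semidefinite.
\item[(P4)] A monic polynomial over $\Q$ has all its roots in $\Z_p$ for infinitely many primes $p$.
\item[(P5)] Every nonnegative rational number, and every element of $\Z_p$, is a sum of four squares. So a rational positive semidefinite matrix is a sum of matrices $ww^T$ with $w$ rational, and so is every symmetric matrix over $\Z_p$, with $w$ over $\Z_p$.
\end{enumerate}

A \emph{load} is a function $\mathbf 1_U^T(x-A(K))^{-1}\mathbf 1_U$, where $K$ is an integral graph and $U\subseteq V(K)$. Sums of loads are loads. For $\theta\ge0$ a clique gives the first of the loads
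\begin{equation}\label{eq:loads}
\frac{\theta+1}{x-\theta},\qquad \frac{\theta}{T+\theta}\Bigl(\frac{\theta}{x-T}+\frac{T}{x+\theta}\Bigr).
\end{equation}
If $T$ is a positive multiple of $\theta>0$, the second comes from one part of the complete multipartite graph of degree $T$ with parts of size $\theta$.

We also need the trees of Csikv\'ari~\cite{Cs}, in the recursive form of~\cite{GMT}. Let $0=r_0<r_1<r_2<\cdots$ be squares, and let $T_{-1}=T_0=K_1$. Obtain $T_n$ by joining the root of $T_{n-2}$ to the roots of $r_n-r_{n-1}$ copies of $T_{n-1}$. The root entries $g_n$ of their resolvents satisfy $1/g_n=1/g_{n-2}-(r_n-r_{n-1})g_{n-1}$, so by induction
\begin{equation}\label{eq:tree}
g_ng_{n-1}=1/(x^2-r_n).
\end{equation}
Since $\phi(T_n)$ is a product of functions $1/g_i$, its roots are among the $\pm\sqrt{r_i}$, and $T_n$ is integral. Descending through the branches $T_n\supset T_{n-1}\supset\cdots\supset T_1$, we reach a vertex whose resolvent entry with the root is
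\begin{equation}\label{eq:newton}
g_n\cdots g_1=\prod_{i=1}^j\frac1{x^2-r_{2i}}\quad(n=2j),\qquad
g_n\cdots g_1=x\prod_{i=1}^j\frac1{x^2-r_{2i-1}}\quad(n=2j-1).
\end{equation}

A \emph{grid} is a finite set $\Theta\subset\Z$ with $0\in\Theta=-\Theta$ whose \emph{gaps}, the open intervals between consecutive elements, have length at least $4$.

\begin{lemma}\label{lem:group}
If $\Theta$ is a grid, every admissible function $\sum_{\theta\in\Theta}c_\theta/(x-\theta)$ is a difference of two loads with poles in $\Theta$.
\end{lemma}

\begin{proof}
Let $\theta_1<\cdots<\theta_k$ be the positive elements of $\Theta$, and put $y=x^2$ and $Q=\prod(y-\theta_i^2)$. The function equals $P_1(y)/(xQ)+2P_2(y)/Q$, with integer polynomials of degrees $\deg P_1\le k$ and $\deg P_2<k$. Take $r_{2i}=\theta_i^2$ and $r_{2i-1}=t_i^2$, where $\theta_i-t_i\in\{1,2,3\}$. By \eqref{eq:tree}, $g=g_{2k}=\prod(y-t_i^2)/(xQ)$. The three choices of $y-t_i^2$ generate $\Z+\Z y$, so these loads generate all the functions $P_1(y)/(xQ)$.

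The loads of the open and closed neighbourhoods of the root have no poles other than those of $g$. The second minus the first is $g+2(xg-1)$. Since $xg-1$ is the part of $xg$ that vanishes at infinity, we also obtain all the functions $2P_2(y)/Q$.
\end{proof}

The next lemma turns a congruence into an exact factorization.

\begin{lemma}\label{lem:scalar}
Let $\Theta$ be a grid, and let $Z$ consist of one integer from each gap. Suppose that $\psi=x-a-\sum_{\theta\in\Theta}c_\theta/(x-\theta)$ has integer coefficients and is congruent to a split function modulo $m\ge2$. Let $\gamma\ge4$, and let $\ell>0$ be rational with $m/\ell\in2\Z$. Then there is a load $\sigma$ with $\ell\sigma\equiv0\pmod m$ such that $\psi-\ell\sigma$ is split and vanishes on $Z$. Its other zeros and the poles of $\sigma$ lie in a grid whose gaps are those of $\Theta$ and further gaps of length at least $\gamma$.
\end{lemma}

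\begin{proof}
Form $\Theta'$ by adding points $\pm t_1,\dots,\pm t_k$ to $\Theta$, where $\max\Theta=t_0<t_1<\cdots<t_k=T$ increase rapidly. Choose $t_1,\dots,t_{k-1}$ congruent modulo $m$ to the elements of $Z$ and the roots of the denominator of the split function, with multiplicity. Choose $T$ divisible by all other positive elements of $\Theta'$. Then $\psi\prod_{\theta\in\Theta'}(x-\theta)/\prod_{\mu\in Z}(x-\mu)$ is congruent to a product of $2k+2$ factors $x-\nu$. Represent $2k$ of the classes $\nu$ by one integer in each new gap, lying in $(t_{i-1}+\gamma,t_{i-1}+\gamma+m]$ or within $m$ of $-t_i/2$. Together with $Z$ these integers form a set $Z'$. Put
\[
g=\prod_{\mu\in Z'}(x-\mu)\Big/\prod_{\theta\in\Theta'}(x-\theta).
\]
The residues of $g$ are positive and sum to $1$, and the residue at $T$ tends to $3/4$ as $T\to\infty$. For large $T$, it follows from \eqref{eq:loads} that $g$ is interior to the real cone spanned by the loads with poles in $\Theta'$.

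Let $c=a-\sum_{\mu\in Z'}\mu$, and let $t$ run through one of the two remaining classes. Comparing constant terms, we see that $c-t$ lies in the other. Hence $\psi_t=(x-t)(x-c+t)g$ is congruent to $\psi$, and
\[
\sigma_t=(\psi-\psi_t)/\ell=t(t-c)g/\ell+h,
\]
where $h=O(1/x)$ is independent of $t$. The coefficients of $\sigma_t$ are even integers. By Lemma~\ref{lem:group}, we can fix finitely many loads with poles in $\Theta'$ that generate a lattice containing every $\sigma_t$, and of which $g$ is a combination with all coefficients positive. Then $\sigma_t$ is a real combination of them with coefficients tending to infinity. Subtracting the integer parts leaves one of finitely many lattice points. So $\sigma_t$ is a nonnegative integer combination, hence a load, for large $t$. As $c$ is close to $T/2$, the points $\pm t$ and $\pm(c-t)$ are far apart, and the last assertion follows.
\end{proof}

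Now let $M$ be a symmetric integer matrix of order $n$ with even diagonal. A \emph{flag} is a chain $W=W_0\subset W_1\subset\cdots\subset W_r=\Q^n$ in which the dimension rises by one at each step. Let $\Delta_j(\Sigma)$ be the determinant of the compression of $x-M-\Sigma$ to $W_j$. A \emph{model over $\cO$} is an admissible matrix $\Sigma=O(1/x)$ over $\cR_\cO$ such that $\Sigma W=0$ and every $\Delta_j(\Sigma)$ is split over $\cO$. No positivity is required of a model.

\begin{theorem}[Completion]\label{thm:completion}
Let $M=A(Y)$ for a graph $Y$, and fix a flag. Let $\cU$ be the set of $0/1$ vectors in $\Lambda=W^\perp\cap\Z^n$, and let $\cS$ be the group generated by the matrices $uu^T$ with $u\in\cU$. Assume that
\begin{enumerate}
\item[(a)] the compression of $M$ to $W$ has integer eigenvalues, and the poles of the Schur complement $\Phi_0$ of $x-M$ onto $W^\perp$ lie in a grid $\Theta^*$;
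\item[(b)] $\cU$ generates $\Lambda$, and for $1\le j\le r$ some $u_j\in\cU$ is orthogonal to $W_{j-1}$ but not to $W_j$;
\item[(c)] for every prime $p$ there is a model $\Sigma_p$ over $\Z_p$ whose coefficient of $1/x$ lies in $\cS\otimes\Z_p$.
\end{enumerate}
Then $Y$ is an induced subgraph of an integral graph in which the neighbourhood in $Y$ of each new vertex has its indicator vector in $\cU$.
\end{theorem}

\begin{proof}
Call $\Sigma$ an \emph{attachment} if it arises as in (P2) with $K$ integral and all columns of $N$ in $\cU$. Sums of attachments are attachments, and so is $\sigma uu^T$ for a load $\sigma$ and $u\in\cU$. We need an attachment with $\Delta_r(\Sigma)$ split.

Let $\ell_j$ be the squared length of the projection of $u_j$ on $W_j$. Choose an even $d>0$ such that all $d/\ell_j$ are integers and all $d\Delta_j$ are integer polynomials in $x$ and the entries of $\Sigma$. Put $m=d^{2r+1}$ and $\gamma=4\cdot3^r$. Let $\cM$ consist of one integer from each gap of $\Theta^*$. Extend $\Theta^*$ to an infinite symmetric set $\Theta^\infty\subset\Z$, keeping the old gaps and making the new ones of length at least $\gamma$, whose positive elements meet every residue class to every modulus infinitely often. We first find an attachment $\Sigma$, with poles in $\Theta^\infty$, such that
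\begin{equation}\label{eq:start}
\Sigma\equiv\Sigma_p\pmod{m\Z_p}\quad(p\mid d),\qquad \Sigma(\mu)=\Phi_0(\mu)\quad(\mu\in\cM).
\end{equation}

\emph{Step 1: a solution of \eqref{eq:start} in the group $\mathcal G$ generated by these attachments.}
Call a finite set $P$ of positive elements of $\Theta^\infty$ \emph{spaced} if the predecessor in $\Theta^\infty$ of each of its elements is positive and not in $P$. Put $Q_P=\prod_{\theta\in P}(x^2-\theta^2)$. Clearly $\cS/x\subseteq\mathcal G$. We claim that $\mathcal G$ contains every admissible $H=O(x^{-2})$ such that $HW=0$ and $Q_PH$ is polynomial for some spaced $P$.

Let $U$ be the matrix whose columns are the elements of $\cU$. By (b), there is an integer matrix $U'$ such that $UU'$ is the identity on $\Lambda$. So $H=UH'U^T$, where $H'=U'HU'^T$ is admissible. Lemma~\ref{lem:group} handles the diagonal entries of $H'$. An off-diagonal entry is an integer combination of functions $f$ as in \eqref{eq:newton}, with $n\ge2$ and all $\sqrt{r_i}\in\Theta^\infty$. Join the two vertices in question to the supports of $u,u'\in\cU$. This gives an attachment
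\begin{equation}\label{eq:two}
f\,(u\odot u')+\sigma uu^T+\sigma'u'u'^T,
\end{equation}
where $\sigma,\sigma'$ are loads, and proves the claim.

Write $\Sigma_p=S_p/x+UH_pU^T$ in the same way, with a denominator $\prod(x^2-a_i^2)$ for $H_p$. Approximate $p$-adically $S_p$ by an element of $\cS$, the numerator by an integer one, and the $a_i$ by a spaced set. Combining the results by the Chinese remainder theorem gives an element of $\mathcal G$ satisfying the congruences. Next, a spaced set $P$ with $|P|=|\cM|$ can make all $Q_P(\mu)$ divisible by any given positive integer. By Lagrange interpolation and the claim, the elements of $m\mathcal G$ therefore take on $\cM$ arbitrary rational symmetric values annihilating $W$. So we can correct the values as well.

\emph{Step 2: positivity.}
Suppose that a functional $\Sigma\mapsto\sum_{\mu\in\cM}\tr(C_\mu\Sigma(\mu))$ is nonnegative on all attachments with poles in $\Theta^\infty$. For $u\in\cU$, put $\varphi(\theta)=\sum_\mu u^TC_\mu u/(\mu-\theta)$. By \eqref{eq:loads}, with $T\to\infty$, we have $\varphi\ge0$ on $\Theta^*$. The numerator of $\varphi$ has degree less than $|\cM|$ and weakly alternates in sign at $|\cM|+1$ points, so it is zero. The functional thus vanishes on the last two terms of \eqref{eq:two}, and it is nonnegative on the first. Replacing $f$ by $f/(x^2-t^2)$, which is again of the form \eqref{eq:newton}, and letting $t\to\infty$, we get the reverse inequality. So the functional vanishes on all the values found in Step 1.

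It follows that the value vectors $(\Sigma(\mu))_\mu$ of our attachments positively span a linear space. They are rational, so for each such attachment $\Sigma$ there are another one, $\Sigma'$, and an integer $k\ge1$ with $k\Sigma+\Sigma'=0$ on $\cM$. The attachment $(mk-1)\Sigma+m\Sigma'$ agrees with $-\Sigma$ on $\cM$ and modulo $m$. Hence \eqref{eq:start} is satisfied by an attachment.

\emph{Step 3: the pivots.}
Put $\Phi=\Phi_0-\Sigma$ and $\psi_j=\Delta_j(\Sigma)/\Delta_{j-1}(\Sigma)$. For $j=1,\dots,r$ we add to $\Sigma$ an attachment $\sigma u_ju_j^T$. This leaves $\psi_1,\dots,\psi_{j-1}$ unchanged and subtracts $\ell_j\sigma$ from $\psi_j$. Before the $j$th addition, with $e=2(r-j)+3$, we maintain the following:
\begin{itemize}
\item $\psi_1,\dots,\psi_{j-1}$ are split, $\Phi=0$ on $\cM$, and $\Sigma\equiv\Sigma_p\pmod{d^e\Z_p}$ for $p\mid d$;
\item the poles of $\Phi$, and the zeros of $\psi_1,\dots,\psi_{j-1}$ outside $\cM$, lie in a grid $\Theta$ whose gaps are those of $\Theta^*$ and further gaps of length at least $4\cdot3^{r-j+1}$.
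\end{itemize}
By the choice of $d$ and the Chinese remainder theorem, $\Delta_j(\Sigma)$ has integer coefficients and is congruent to a split function modulo $d^{e-1}$. Since $\Delta_{j-1}(\Sigma)$ is split, the same is true of $\psi_j$. For $\mu\in\cM$ the derivative $\Phi'(\mu)$ is positive definite by (P3), so the $i$th leading minor $\psi_1\cdots\psi_i$ of $\Phi$ has a zero of order exactly $i$ at $\mu$. Therefore $\psi_j$ vanishes on $\cM$, and its poles, which are simple by (P3), lie in $\Theta$.

Apply Lemma~\ref{lem:scalar} to $\psi_j$, with $\ell=\ell_j$ and modulus $d^{e-1}$. Take $Z$ to consist of $\cM$ and symmetrically chosen integers nearest to the midpoints of the other gaps. The resulting load vanishes on $\cM$ and is divisible by $d^{e-2}$, so both properties persist. At the end, $\Delta_r(\Sigma)$ is split.
\end{proof}

\section{Local conditions and the proof of the main theorem}\label{sec:proof}

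Let $\cD$ be the span of the real eigenvectors of $A(F)$ that vanish on $\partial F$. Then $N_x$ is the sum of the $x$-eigenspace in $\cD$ and $N'_x=N_x\cap\cD^\perp$. The space $N'_x$ is the orthogonal complement in $\cD^\perp$ of $(x-A(F))(\R^{F^\circ}\cap\cD^\perp)$, and $x-A(F)$ is injective on $\R^{F^\circ}\cap\cD^\perp$ for every real $x$. So the orthogonal projection $\Pi_x$ on $N'_x$ is a rational function of $x$. Its limit $\Pi_\infty$ at infinity is the projection on $\R^{\partial F}$.

Condition (L$_\infty$) may force consecutive integers into the spectrum, whereas Theorem~\ref{thm:completion} needs a grid. The first lemma builds these eigenvalues into a larger graph, where later steps will not disturb them.

\begin{lemma}\label{lem:plant}
Assume condition \textup{(ii)} of Theorem~\ref{thm:main}, and let $k\ge1$. There is a graph $X$ containing $F$, with $k$ or more private neighbours at each boundary vertex, and a space $\cH$ spanned by rational eigenvectors of $A=A(X)$, with the following properties. Put $V=V(X)$, $\cI=\cH+\R^{F^\circ}$ and $\widehat N_\theta=(\cH+(\theta-A)\cI)^\perp$.
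\begin{enumerate}
\item[(a)] The lattice $\cI^\perp\cap\Z^V$ is generated by $0/1$ vectors.
\item[(b)] If the columns of $J$ are a basis of $\cI\cap\Z^V$, then $(x-A)J$ has a left inverse over $\cR_\Z$.
\item[(c)] There is a grid $\Theta_0$ such that for every grid $\Theta\supseteq\Theta_0$ the projection on $\cH^\perp$ equals $E_\infty+\sum_{\theta\in\Theta}E_\theta$, where $E_\infty$ and $E_\theta$ are rational and positive semidefinite, with ranges $\cI^\perp$ and $\widehat N_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit eigenvector $y\in\cD$ with a non-integer eigenvalue would be orthogonal to all $N_\theta$ with $\theta\in\Z$, and $I-|V(F)|yy^T$ would violate (L$_\infty$). So the eigenvalues on $\cD$ are integers.

By (L$_\infty$) and the separation theorem, the projection $I'$ on $\cD^\perp$ lies in the relative interior of the cone generated by the $zz^T$ with $z\in N'_\theta$, $\theta\in\Z$. Since $\Pi_x$ is rational in $x$, the linear span of this cone contains $\Pi_\infty$ and is already spanned by the terms with $\theta$ in some grid $\Theta_0$. For small rational $\eta>0$, the matrix $B=\eta(\Pi_\infty+\sum_{\theta\in\Theta_0}\Pi_\theta)$ is thus positive definite on $\cD^\perp$, and $I'-B$ is still in the relative interior. By (P5),
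\[
I'-B=\sum_{i=1}^rz_iz_i^T,\qquad z_i\in N'_{\theta_i}\text{ rational},\quad\theta_i\in\Z .
\]
We shall extend the $z_i$ to orthonormal eigenvectors of a graph.

Label each vertex $u$ of $F$ by $w(u)=(z_i(u))_i\in\Q^r$. The eigenvalues of $\sum w(u)w(u)^T$ are less than $1$. So we can add isolated vertices with rational labels until this sum is $(1-\varepsilon)I$, where $\varepsilon>0$. Call the present vertices \emph{old}, and put
\[
\delta(u)=\operatorname{diag}(\theta_i)\,w(u)-\sum_{u'\sim u}w(u').
\]
Then $\delta=0$ on $F^\circ$, and $\sum_uw(u)\delta(u)^T$ is symmetric. We add labelled \emph{helpers} so that the labels of the new neighbours of an old vertex $u$ sum to $\delta(u)$, while those of the neighbours of a helper sum to $0$.

Choose a rational $\beta>0$ with all entries of all $w(u)$ and $\delta(u)$ in $2\beta\Z$, and call the vectors $\pm\beta e_i$ \emph{units}. For each old $u\notin F^\circ$, write $\delta(u)$ as a sum of at least $k$ units, and attach to $u$ one helper labelled by each term. Write $-w(u)$ as a sum of units, and attach to each of these helpers one leaf labelled by each term. Only the leaves now violate the requirement. A leaf has \emph{type} $(a,c)$ if its label is $a$ and its neighbour has label $-c$. The sum of $ac^T$ over all leaves is $\sum_uw(u)\delta(u)^T$.

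Attaching a vertex labelled $c$ repairs a leaf of type $(a,c)$ and creates one of type $(c,-a)$. Two leaves of types $(a,c)$ and $(c,a)$ are repaired by joining them. For $i\ne j$, the eight types involving both $e_i$ and $e_j$ form two orbits under the first move, distinguished by the sign of $ac^T-ca^T$. By symmetry of the sum, the two orbits contain equally many leaves. The four types involving only $e_i$ form one orbit, which contains an even number of leaves by the choice of $\beta$. So all leaves can be repaired.

Replace each helper by $m$ nonadjacent twins and divide its label by $m$. Let $H_i=K_{|\theta_i|,|\theta_i|}$, or $K_1$ if $\theta_i=0$; it has a $\pm1$ eigenvector for $\theta_i$. Identify each helper with label $te_i$ with a vertex of its own copy of $H_i$, and label this copy by $\pm te_i$ according to that eigenvector. The $i$th coordinates of the labels now form an eigenvector $\hat z_i$ for $\theta_i$. The helpers and their copies contribute a diagonal matrix of size $O(1/m)$ to the Gram matrix of the $\hat z_i$. Fix $m$ so that its entries are less than $\varepsilon$.

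Finally, add $2n_i$ isolated copies of each $H_i$, labelled in the same way. Each has a marked vertex, with label $e_i/D$ in half of the copies and $-e_i/D$ in the others. If $D$ is sufficiently divisible, all labels lie in $D^{-1}\Z^r$, and integers $n_i$ of order $D^2$ make the Gram matrix exactly $I$. This is $X$, and $\cH$ is the span of $\cD$ and the $\hat z_i$.

(a) For large $D$, the label of any unmarked vertex outside $F^\circ$ is cancelled by a set of $O(D)$ marked vertices. The resulting $0/1$ vectors, together with the pairs of marked vertices with opposite labels, generate $\cI^\perp\cap\Z^V$.

(b) The marked vertices show that the $D\hat z_i$ and the $e_u$ with $u\in F^\circ$ form a basis of $\cI\cap\Z^V$. If (b) fails, the maximal minors of $(x-A)J$ lie in a maximal ideal of $\cR_\Z$. Over its residue field, $\alpha-A$ kills a nonzero combination of this basis, where $\alpha$ is not the image of an integer. The entries at the marked vertices show that no $\hat z_i$ occurs in the combination. It is therefore an eigenvector of $A(F)$ vanishing on $\partial F$. This contradicts (L$_p$) in characteristic $p$, and the first paragraph in characteristic $0$.

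(c) By the choice of $\Theta_0$, a small perturbation gives $B=B_\infty+\sum_{\theta\in\Theta}B_\theta$, with $B_\infty=\eta\Pi_\infty$ and with $B_\theta$ rational and positive semidefinite of range $N'_\theta$. The projection $\Pi$ on $\cH^\perp$ has principal submatrix $B$ on $V(F)$. Let $\iota=\Pi_{V\times V(F)}B^{-1}$, the inverse being taken on $\cD^\perp$. Then $\iota$ extends each vector of $\cD^\perp$ to one of $\cH^\perp$, and $\Pi'=\Pi-\iota B\iota^T$ is the projection on the vectors of $\cH^\perp$ that vanish on $F$. Put $E_\theta=\iota B_\theta\iota^T+\Pi'/(|\Theta|+1)$ for $\theta\in\Theta\cup\{\infty\}$.
\end{proof}

We next solve the problem for integer matrices.

\begin{lemma}\label{lem:matrix}
With the notation of Lemma~\ref{lem:plant}, $A$ is a principal submatrix of a symmetric integer matrix $M$ with even diagonal, such that $My=Ay$ for $y\in\cI$ and the eigenvalues of $M$ on $\cH^\perp$ lie in a grid.
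\end{lemma}

\begin{proof}
Call a symmetric matrix $R$ over $\Q(x)$ a \emph{solution} if $R\,(x-A)J=J$. The resolvent $R_X=(x-A)^{-1}$ is a solution, and affine combinations of solutions over $\Q(x)$ are solutions. Let $R_\cH$ be $R_X$ composed with the projection on $\cH$. For a grid $\Theta\supseteq\Theta_0$, Lemma~\ref{lem:plant}(c) gives the solution $R_\Theta=R_\cH+\sum_{\theta\in\Theta}E_\theta/(x-\theta)$. The difference of two solutions annihilates $\cH$ and $(x-A)\cI$, so its residue at a simple pole $\theta$ has range in $\widehat N_\theta$.

\emph{Step 1: a positive solution with integer poles.}
By (P4), take a large prime $q$ and a monic polynomial $U\equiv\phi(X)\pmod q$ with integer roots. Let $C$ be a left inverse as in Lemma~\ref{lem:plant}(b), and put
\[
\Omega=I-(x-A)JC,\qquad\rho=(1-\phi(X)/U)^{2h},\qquad R_1=R_X-\rho\,\Omega^TR_X\Omega .
\]
Then $R_1$ is a solution, and it is admissible by (P1). Its entries lie in $\cR_\Z$, because $1-\rho\in\phi(X)\cR_\Z$ and
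\[
R_X-\Omega^TR_X\Omega=JC+C^TJ^T-C^TJ^T(x-A)JC .
\]
For a suitable $h$, independent of $q$,
\begin{equation}\label{eq:match}
R_1\equiv R_X\pmod q,\qquad R_1=R_X+O(x^{-3}).
\end{equation}

Let $H=R_1-R_{\Theta_0}$. It has a monic denominator $U_1$ with integer roots, whose degree is at least $3$ and is bounded independently of $q$. Choose $m$ so that the coefficients of $mH$ lie in $2q\Z$. Move the roots of $U_1$ by multiples of $m$, keeping their sum, so that they become distinct, avoid $\Theta_0$, and lie in a grid $\Theta_1\supseteq\Theta_0$ with $|\Theta_1|\le|\Theta_0|+2\deg U_1$. If $U_2$ is the resulting polynomial, then
\[
R_2=R_{\Theta_0}+\frac{U_1}{U_2}H=R_1+\frac{U_1-U_2}{U_2}H
\]
is an admissible solution satisfying \eqref{eq:match}. The matrix $H'=R_2-R_{\Theta_1}$ has only simple poles, all in $\Theta_1$, and $H'=E_\infty/x+O(x^{-2})$. For a large and sufficiently divisible $T$,
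\[
R=R_{\Theta_1}+\frac{x^2}{x^2-T^2}H'=R_2+\frac{T^2}{x^2-T^2}H'
\]
is again an admissible solution satisfying \eqref{eq:match}. The residue of $R-R_\cH$ at $\theta\in\Theta_1$ tends to $E_\theta$ and has range in $\widehat N_\theta$. The residues at $\pm T$ tend to $E_\infty/2$ and have rank at most $\dim\cI^\perp$. Hence all residues are positive semidefinite for large $T$.

\emph{Step 2: a lattice.}
Define the inner product of $y,y'\in\Z[x]^V$ as the coefficient of $1/x$ in $y^TRy'$. The quotient by the radical is a positive definite integral lattice $L$, of rank bounded independently of $q$. Multiplication by $x$ is a self-adjoint operator $A_L$ on $L$, and $\langle y,A_Ly\rangle$ is even by (P1). By \eqref{eq:match}, the vertices of $X$ are orthonormal in $L$, and $A_L$ compresses to $A$ on their span. As $R$ is a solution, $A_Ly=Ay$ for $y\in\cI$. The eigenvalues of $A_L$ on $\cH^\perp$ lie in $\Theta_1\cup\{\pm T\}$.

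Write $L=\Z^V\perp L'$. The lattice $L'$ is generated by the projections of the elements of $(x-A)\Z[x]^V$, so by \eqref{eq:match} all its inner products are multiples of $q$. In a Minkowski reduced basis, its Gram matrix $\Gamma$ has least eigenvalue at least $cq$, where $c>0$ depends only on the rank. We now use the theorem of Hsia, Kitaoka and Kneser~\cite{HKK}: a positive definite lattice of rank at least $2s+3$ represents every positive definite lattice of rank $s$ that it represents over all $\Z_p$ and whose minimum exceeds a constant depending on the first lattice. With (P5), it shows that for large $q$ the matrix $\Gamma-I$ is the Gram matrix of integer vectors. Appending an identity matrix, we embed $L$ as a primitive sublattice of some $\Z^n\supseteq\Z^V$. We are free to increase $n$.

\emph{Step 3: extension to $\Z^n$.}
Let $p\mid2\det L$. By primitivity, there are integer vectors $f_i$ dual to a basis of $L$. By (P5), we can add components in unused coordinates so that $\langle f_i,f_j\rangle=0$ in $\Z_p^n$ for all $i,j$. Then $L$ and the $f_i$ span a unimodular sublattice, which is an orthogonal summand of $\Z_p^n$. Let $M_p$ act as $A_L$ on $L$, as its transpose on the span of the $f_i$, and as zero on the orthogonal complement. This is a symmetric matrix over $\Z_p$ with diagonal in $2\Z_p$, and it is diagonalizable with eigenvalues in $\Z$. Choose an orthogonal eigenbasis $(y_{p,j})_j$ of $L^\perp\otimes\Q_p$.

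Weak approximation followed by Gram--Schmidt gives an orthogonal basis $(y_j)$ of $L^\perp\otimes\Q$ that is close to $(y_{p,j})$ for all these primes. Let $M$ act as $A_L$ on $L$ and as an integer $\mu_j$ on $y_j$. Choose $\mu_j$ close to the eigenvalue of $y_{p,j}$ for each $p\mid2\det L$, and divisible by the part of the denominator of $y_jy_j^T/\langle y_j,y_j\rangle$ that is prime to $2\det L$. Then $M$ is integral at every prime, and its diagonal is even. Taking the $\mu_j$ rapidly increasing keeps the eigenvalues in a grid.
\end{proof}

It remains to turn $M$ into an adjacency matrix. Call a symmetric integer matrix with even diagonal, together with a flag, \emph{solvable} if it has a model over some $\Z[1/n]$ and over every $\Z_p$. Fix an index $o$ of such a matrix and an odd prime $s$. A \emph{replacement} of $o$ is a change
\[
M=\begin{pmatrix}M'&b\\ b^T&\kappa\end{pmatrix}\quad\longrightarrow\quad
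\widetilde M=\begin{pmatrix}M'&N\\ N^T&D\end{pmatrix},
\]
in which $o$ becomes a \emph{cell} of $s^2$ indices and the symmetric integer matrix $\widetilde M$ satisfies the following:
\begin{itemize}
\item $D$ has zero diagonal and integer eigenvalues;
\item a $\pm1$ vector $\chi$ on the cell satisfies $N\chi=sb$ and $D\chi=\kappa\chi$;
\item the indicator $\chi'$ of one or two indices at which $\chi=1$ satisfies $N\chi'=0$ and $D\chi'=\kappa\chi'$.
\end{itemize}
The isometry $\iota$ that sends $e_o$ to $\chi/s$ and fixes the other coordinates identifies $M$ with the compression of $\widetilde M$ to its image $W'$. We transport the flag by $\iota$, and continue it by adjoining first $\chi'$ and then further eigenvectors of $D$.

\begin{lemma}\label{lem:replace}
If $M$ is solvable, then for infinitely many primes $s$ every replacement of $o$ is solvable.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a model for $M$ over $\cO$. Choose an index $w$ of the cell outside the support of $\chi'$, and let $E$ send $e_o$ to $s\chi_we_w$ and fix the other coordinates. Then $E^T\iota=I$. So $\widetilde\Sigma=E\Sigma E^T$ has all the properties of a model for $\widetilde M$, except that only the determinants up to $W'$ are known to be split.

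Suppose that such a matrix has split determinants up to a member $W_j\supseteq W'$ of the flag, and that $W_j$ has a basis matrix $J$ over $\cO$ with unit Gram determinant. The projection $\Pi$ on $W_j^\perp$ is then defined over $\cO$. Put $\Psi=x-\widetilde M-\widetilde\Sigma$, and subtract from $\widetilde\Sigma$ the matrix
\[
\Pi\widetilde\Sigma\Pi+\Pi\Psi J(J^T\Psi J)^{-1}J^T\Psi\Pi .
\]
This is an admissible matrix over $\cR_\cO$. It annihilates $W_j$, and it is $O(1/x)$ since $\Pi J=0$. The Schur complement onto $W_j^\perp$ becomes the restriction of $x-D$, so we obtain a model. With $W_j=W'$, this deals with every ring in which $s$ is invertible.

To treat $\Z_s$, start from a model $\Sigma$ over $\Z[1/n]$. Put $\Phi=x-M-\Sigma$, and obtain $\Phi^o$ by deleting the row and column $o$. By (P4), choose $s\nmid 2n$ such that $\det\Phi^o$ is split over $\Z_s$. Let $t=\langle\chi',\chi'\rangle\in\{1,2\}$ and
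\[
\sigma=t(x-\kappa)-t(x-\kappa)^2\,\frac{\det\Phi^o}{\det\Phi}.
\]
This is $O(1/x)$, because $\det\Phi^o/\det\Phi=1/(x-\kappa)+O(x^{-3})$. Add $\sigma uu^T$ to $\widetilde\Sigma$, where $u$ is an integer vector on the cell with $u\perp\chi$ and $\langle u,\chi'\rangle=1$. In the basis formed by the unchanged coordinates, $\chi$ and $\chi'$, the form $x-\widetilde M-\widetilde\Sigma$ now has determinant
\[
s^2\bigl(t(x-\kappa)-\sigma\bigr)\det\Phi-t^2(x-\kappa)^2\det\Phi^o=t(s^2-t)(x-\kappa)^2\det\Phi^o .
\]
The Gram determinant of this basis is the $s$-adic unit $t(s^2-t)$. So the previous paragraph applies over $\Z_s$, with $W_j=W'+\Q\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an integral graph containing $F$. An eigenvector as in (L$_p$), extended by zero, is an eigenvector of $A(G)$ over $\overline\F_p$. Hence (L$_p$) holds. Let $z_i\in N_{\lambda_i}$ be the restrictions to $F$ of an orthonormal eigenbasis of $G$. Then $\sum z_iz_i^T=I$, so a form $P$ as in (L$_\infty$) has $\tr P=\sum z_i^TPz_i\ge0$.

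Suppose that $\tr P=0$. Then $\Pi_{\lambda_i}P\Pi_{\lambda_i}z_i=0$ whenever $|\lambda_i|$ is large. The rational matrix $\Pi_xP\Pi_x$ is nonzero, and a nonzero row $u$ of its leading coefficient is supported on $\partial F$. We get $|\lambda_i\langle u,z_i\rangle|\le C\|z_i\|$ for all $i$, where $C$ depends only on $F$ and $P$. If every boundary vertex has $k$ private neighbours, then
\[
k\|u\|^2\le\|A(G)u\|^2=\sum_i\lambda_i^2\langle u,z_i\rangle^2\le C^2|V(F)| .
\]
So $k$ is bounded. This proves that (i) implies (ii), as well as the last assertion.

Now assume (ii), and take $X$ and $M$ from Lemmas~\ref{lem:plant} and~\ref{lem:matrix}. With the flag consisting of the whole space $W$, the matrix $M$ is solvable, since $\Sigma=0$ is a model. We make two rounds of replacements, choosing each prime by Lemma~\ref{lem:replace}.

The first round replaces every index outside $V$. Its cell is the disjoint union of a triangle with edge weights $\kappa/2$ and $(s^2-3)/2$ edges of weight $\kappa$. The vector $\chi$ is all ones, $\chi'$ is the indicator of one of these edges, and $N$ has a single column $sb$ outside that edge, the others being zero. After this round the diagonal is zero. Let $O$ be the set of new indices, and let $\Lambda_1\subseteq\Z^O$ be the lattice of integer vectors orthogonal to $W$ at this stage.

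The second round replaces every $o\in O$, with $D=0$ and a large prime $s_o$. The part of the current column $b$ on $V$ lies in $\cI^\perp$. By Lemma~\ref{lem:plant}(a), $b$ is a signed sum of $0/1$ vectors in $\cI^\perp$ and of coordinate vectors in the support of $b$ outside $V$. Use each term as $s_o$ columns of $N$, its sign being the value of $\chi=\chi_o$ there. This takes $O(s_o)$ columns. Make the others zero, and divide their signs as evenly as possible. Continue the flag by adjoining the coordinate vectors of the cell one at a time. Order them so that the first four have zero columns and signs $+,-,+,-$, and the last two have opposite signs. The first of them is $\chi'$.

We end with the adjacency matrix of a graph $Y$, which has $X$ as an induced subgraph and satisfies $A(Y)y=Ay$ for $y\in\cI$. We check the hypotheses of Theorem~\ref{thm:completion}. The compression to $W$ is $M$, and $\cH\subseteq W$ is invariant under $A(Y)$, so it contributes no poles to $\Phi_0$. This gives (a).

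The lattice $\Lambda$ consists of the integer vectors $u$ on the cells with $\bar u=(\langle u,\chi_o\rangle/s_o)_o\in\Lambda_1\otimes\Q$. The kernel of $u\mapsto\bar u$ is generated by the \emph{pairs} $\pi_{wa}=e_w+e_a$, where $w,a$ have opposite signs in the same cell. The image contains $\Lambda_1$ with finite index, so it is generated by vectors bounded independently of the primes $s_o$. Each such vector has a $0/1$ \emph{lift} with $O(s_o)$ ones in the cell $o$, and there is room to choose it disjoint from any given lift or pair. So $\cU$ generates $\Lambda$. For the members of the flag from the first round we take lifts of suitable vectors of $\Lambda_1$ as $u_j$, and for those from the second round we take pairs. This gives (b).

For (c), only the coefficient of $1/x$ needs attention. For each cell let $a,w,c$ be its second, third and fourth vertices, and put $\rho_o=\pi_{wa}\odot\pi_{wc}$. We claim that $\cS$ and the $\rho_o$ generate all symmetric integer matrices with columns in $\Lambda$. If $u,u'\in\cU$ are equal or have disjoint supports, then $u\odot u'\in\cS$. Two lifts of the same vector differ by a combination of pairs. By moving lifts, we thus reduce the claim to products of two pairs with one common vertex. For such products, the relation
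\[
\pi_{wa}+\pi_{w'c}=\pi_{wc}+\pi_{w'a}
\]
holds whenever $w,w'$ have one sign and $a,c$ the other. Multiplied by a third pair through $w$, it shows that the class of the product modulo $\cS$ depends only on the common vertex. Multiplied by $\pi_{wa}$, it shows that vertices of opposite signs give opposite classes. This proves the claim.

Return to the three chosen vertices of a cell, which are isolated in $Y$. For $t\in\Z_p$, the matrix $P=I-t^2x^{-2}\pi_{wa}\pi_{wc}^T$ preserves every member of the flag, with determinant $1$ or $1-t^2/x^2$ on it. If $\Sigma$ is a model over $\Z_p$ and $\Psi=x-A(Y)-\Sigma$, then $\Psi\pi_{wa}=(x-\Sigma)\pi_{wa}$ is orthogonal to $W$. Hence $P^T\Psi P=x-A(Y)-\Sigma'$ for another model $\Sigma'$, whose coefficient of $1/x$ exceeds that of $\Sigma$ by $t^2\rho_o$. By (P5) and the claim, we can move this coefficient into $\cS\otimes\Z_p$.

Theorem~\ref{thm:completion} now gives an integral graph $G\supseteq Y$. Since $\Q^V\subseteq W$, its new vertices have no neighbours in $X$. So $G$ contains $F$, and the private neighbours from Lemma~\ref{lem:plant} remain private.
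\end{proof}

\section{Limbs and balls of integral graphs}\label{sec:limbs}

\begin{proof}[Proof of Theorem~\ref{thm:limb}]
Over any field, $\alpha$ is a common root of $\phi(F)$ and $\phi(F-v)$ if and only if it has an eigenvector vanishing at $v$. Indeed, let $z$ and $y$ be $\alpha$-eigenvectors of $F$ and $F-v$, and put $y_v=0$. Then $0=y^T(A(F)-\alpha)z=z_v(A(F)y)_v$, so $z$ or $y$ is as required. The converse is clear. Thus (a) says that every (L$_p$) holds and that the eigenvalues on $\cD$ are integers. It is necessary for $F$ to be a limb of any integral graph.

We have $a/b=x-\sum_\alpha c_\alpha/(x-\alpha)$, with $c_\alpha=-a(\alpha)/b'(\alpha)>0$. The space $\cD^\perp$ has an orthonormal basis consisting of $e_v$ and eigenvectors $y_\alpha$ of $F-v$, in which $N'_x$ is spanned by
\[
z(x)=b(x)\Bigl(e_v+\sum_\alpha\frac{\sqrt{c_\alpha}}{x-\alpha}\,y_\alpha\Bigr).
\]
The coordinates of $z(x)$ form a basis of the polynomials of degree at most $d$ that is orthonormal for $\cL$. So the trace of a form $P$ on $\cD^\perp$ is $\cL(z^TPz)$, and every polynomial of degree at most $2d$ is of the form $z^TPz$.

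The polynomials of degree at most $2d$ that are nonnegative on $\Z$ form a closed pointed cone. An extreme element has as many distinct integer zeros as its degree, since otherwise we could add and subtract a small multiple of the product of the corresponding linear factors. It is therefore a positive multiple of a product as in (b). Hence (b) says that $\cL$ is positive on every nonzero element of the cone. It follows that (a) and (b) imply (L$_\infty$). Theorem~\ref{thm:main} then gives infinitely many integral graphs, and we take the components containing $F$.

Suppose instead that $\cL(f)\le0$ for a product $f$ as in (b). Let $G$ be a connected integral graph with limb $F$. The members of an orthonormal eigenbasis of $G$ project to vectors $t_iz(\lambda_i)$ in $\cD^\perp$, and $\cL(f)=\sum t_i^2f(\lambda_i)$. The Perron vector has $t_1\ne0$, so the spectral radius $\lambda_1$ is a root of $f$. As in Cvetkovi\'c's finiteness theorem~\cite{Cv}, $G$ has maximum degree at most $\lambda_1^2$ and diameter at most $2\lambda_1$. This leaves finitely many graphs, and they can be listed.

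Condition (a) is decidable: once it holds over $\Q$, only the primes dividing the resultant of $a$ and $b$ matter. Condition (b) holds exactly when $\cL$ is interior to the cone generated by the evaluations at integers, that is, when it is a positive rational combination of at least $2d+1$ distinct evaluations. Search simultaneously for such a combination and for a product violating (b). Exactly one search succeeds.
\end{proof}

\begin{example}\label{ex:limbs}
For a path with three edges, rooted at an end, $a=x^4-3x^2+1$ and $b=x^3-2x$. Condition (a) holds, but $\cL\bigl(x^2(x^2-1)(x^2-4)\bigr)=-1$. So this is not a limb of any integral graph, as proved in~\cite{BMS1}.

Now attach $c$ pendant vertices to one vertex of degree three in $K_{2,3}$, and take the other as the root. For $c=2$ we get $a=x^4-8x^2+6$ and $b=x^3-5x$. The functional $18\cL$ is integration against the symmetric measure with masses $\frac5{18},\frac5{12},\frac7{30},\frac{13}{180}$ on $\{0\},\{\pm1\},\{\pm2\},\{\pm3\}$. So (b) holds, and there is no real obstruction. However, $x^2+1$ divides both $a$ and $b$ modulo $3$. No integral graph has this limb.

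For $c=4$ we get $a=x^4-10x^2+12$ and $b=x^3-7x$. Here $36\cL$ is given by the masses $\frac12,\frac15,\frac3{10}$ on $\{\pm1\},\{\pm2\},\{\pm3\}$. These six points cannot be grouped into pairs of consecutive integers, so (b) holds. Since $xb-a=3(x^2-4)$ and $b$ splits modulo $3$, so does (a). This is a limb of infinitely many connected integral graphs, although all nonzero eigenvalues of $F$ and of $F-v$ are irrational.
\end{example}

Fragments with a large boundary allow us to prescribe a whole ball.

\begin{corollary}\label{cor:ball}
For every $r$ and all sufficiently large $d$, there are infinitely many connected integral graphs with a vertex whose ball of radius $r$ is isomorphic to that of the $d$-regular tree.
\end{corollary}

\begin{proof}
Let $F$ be the ball in the tree, with the leaves as its boundary. An eigenvector that vanishes on the leaves is zero, so every (L$_p$) holds. The space $\R^{V(F)}$ is an orthogonal sum of invariant subspaces, generated by the centre and by vectors of sum zero on the children of a vertex. On each of them $A(F)$ is a Jacobi matrix of order at most $r+1$, with zero diagonal and off-diagonal entries $\sqrt d$ or $\sqrt{d-1}$. Its last basis vector is supported on the boundary, and the others on the interior.

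Each summand meets $N_x$ in the line spanned by the vector $z(x)$ of orthonormal polynomials of its Jacobi matrix, and these lines span $N_x$. The trace of $P$ on the summand is the integral of $f=z^TPz$ against the spectral measure of that matrix. After scaling by $\sqrt d$, the moments involved tend to those of the semicircle law.

For large $d$, this integral is positive for every nonzero $f$ that is nonnegative on $\Z$. Otherwise a subsequence of the normalized polynomials $f(\sqrt d\,x)$ would converge to a nonzero polynomial that is nonnegative on $\R$ and has nonpositive semicircle integral. Hence (L$_\infty$) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{A dynamical application}\label{sec:applications}

A graph is \emph{periodic} if its quantum walk $e^{-\mathrm itA(G)}$ is a scalar matrix at some time $t>0$. Integral graphs are periodic, and the converse holds for connected non-bipartite graphs; see~\cite{Godsil} and~\cite[Proposition~4.1]{BMS2}. A fragment can be viewed as a network that is accessible only through its boundary. Theorem~\ref{thm:main} tells us when wiring an unweighted network to these vertices can make the whole system periodic.

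\begin{corollary}\label{cor:periodic}
A connected non-bipartite fragment is contained in connected periodic graphs with arbitrarily many private neighbours at each boundary vertex if and only if it satisfies \textup{(L$_\infty$)} and every \textup{(L$_p$)}. It is decidable whether a connected non-bipartite rooted graph is a limb of a connected periodic graph.
\end{corollary}

\begin{proof}
A connected graph containing the fragment is non-bipartite, so it is periodic exactly when it is integral. Apply Theorems~\ref{thm:main} and~\ref{thm:limb}.
\end{proof}

\end{document}
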